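\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SPS}{\Sigma\Pi\Sigma}
\newcommand{\Gic}{\cG^{\mathrm{IC}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mord}{mord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rank}{rank}
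\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}

\title{Fully Succinct Hitting Sets for Read-Once Oblivious\\ Branching Programs and Read-Once Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forbes, Shpilka and Volk gave evidence for an algebraic natural proofs barrier by showing that the coefficient vectors of small depth-3 formulas hit several restricted classes of circuits. They asked for such \emph{succinct} hitting sets against read-once oblivious algebraic branching programs (roABPs) and against read-once determinants. We answer both questions, unconditionally and in every characteristic.

First, multilinear depth-3 formulas of size $\mathrm{polylog}(wdN)$ hit all $N$-variate roABPs of width $w$ and individual degree $d$, in every variable order. They also hit sums of a constant number of roABPs in different orders. Second, syntactically multilinear circuits of size $\mathrm{polylog}(N)$ hit all read-once determinants, and more generally all symbolic determinants whose linear part is spanned by matrices of rank one. Hence no such determinant certifies a super-polynomial lower bound for multilinear circuits. The second result becomes false if circuits are replaced by formulas.
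\end{abstract}

\section{Introduction}

Many lower bounds in algebraic complexity follow one pattern. One finds a non-zero polynomial $D$, the \emph{distinguisher}, whose variables stand for the coefficients of a polynomial $f$, and which vanishes whenever $f$ is easy to compute. Forbes, Shpilka and Volk~\cite{FSV18} and Grochow, Kumar, Saks and Saraf~\cite{GKSS17} proposed simple distinguishers as the algebraic analogue of the natural proofs of Razborov and Rudich~\cite{RR97}.

\paragraph{Succinct Hitting Sets:} Identify a multilinear polynomial in $x_1,\ldots,x_n$ with its vector of $N=2^n$ coefficients. A class $\mathcal C$ of such polynomials is a \emph{succinct hitting set} for a class $\mathcal D\subseteq\F[X_1,\ldots,X_N]$ if every non-zero $D\in\mathcal D$ is non-zero at some $f\in\mathcal C$. This says exactly that no distinguisher from $\mathcal D$ proves a lower bound against $\mathcal C$.

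The main theorem of \cite[Theorem 1.9]{FSV18} states that multilinear $\SPS$ formulas of size $\mathrm{poly}(\log s,n)$ hit size-$s$ computations in seven restricted models. These include sparse polynomials and \emph{commutative} roABPs. The authors conjectured that succinct hitting sets exist for every model with known explicit hitting sets of subexponential size, and they discussed several open cases \cite[Section 8]{FSV18}.

One such case is that of general roABPs. For width $w$, their hitting set consists of roABPs of width $w^2$ rather than $\mathrm{polylog}(w)$, and it handles only $n!$ of the $N!$ variable orders. Another is that of \emph{read-once determinants}, which are determinants of matrices whose entries are constants or distinct variables. This class contains the minors of the partial derivative matrix, which are the distinguishers behind the non-commutative and multilinear lower bounds of \cite{Nis91,Raz06,RY09}.

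\subsection{Our Results}

We settle both cases. Our first theorem keeps the hitting set of \cite{FSV18} and removes the commutativity hypothesis.

\begin{theorem}[Section~\ref{sec:roabp}]\label{thm:A}
Let $N=2^n$, let $c,w,d\ge1$, and let $|\F|>(n+1)Nd$. Put $\lambda=2^c\log(2wdN)$. The multilinear $\SPS$ formulas of size $O(n\lambda^{10})$ are a succinct hitting set for sums of $c$ roABPs in $N$ variables of width $w$ and individual degree $d$. Each of the $c$ programs may read the variables in its own arbitrary order.
\end{theorem}

Thus general roABPs, and sums of $O(1)$ of them, join the list in \cite[Theorem 1.9]{FSV18} with the same $\mathrm{poly}(\log s,n)$ succinctness. Note that the dependence on the degree, like that on the width, is polylogarithmic.

Call $D(X)=\det(A_0+\sum_aX_aA_a)$ a \emph{rank-one determinant} if the space $\Span(A_1,\ldots,A_N)$ has a basis of rank-one matrices. Read-once determinants have this form, and they keep it under every invertible affine change of variables.

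\begin{theorem}[Section~\ref{sec:det}]\label{thm:B}
Let $N=2^n$ and $|\F|>2nN$. The syntactically multilinear circuits of size $\mathrm{poly}(n)$, for one fixed polynomial, are a succinct hitting set for all rank-one determinants in $N$ variables.
\end{theorem}

Both theorems are proved by succinct generators that work over every field. The bound on $|\F|$ is used only to pass from a generator to a hitting set. Both theorems also extend to the other spaces of polynomials studied in \cite{FSV18} (Section~\ref{sec:discussion}).

Theorem~\ref{thm:B} is exact: the distinguisher is allowed to exploit a rank deficiency of just one in an exponentially large matrix. Its use of circuits is necessary, since a single read-once determinant vanishes on all multilinear formulas of size $n^{o(\log n)}$ (Proposition~\ref{prop:formulas}).

\subsection{Techniques}

The standard hitting sets for both classes isolate a monomial or a basis by means of weights \cite{AGKS15,FGT16,GT20}, and \cite{FSV18} identified these weights as the obstacle to succinctness. We use no isolation. We track the \emph{multiplicity} with which $D$ vanishes at the current point, and show that adding one more small circuit lowers it by an inverse-polylogarithmic fraction. After polylogarithmically many additions the multiplicity is zero, and the circuit sizes have only added up.

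For roABPs we cut the variables into intervals. Each interval carries a low-dimensional space of polynomials, and we show that degree is lost in all intervals at once. The proof halves a dimension repeatedly by exchanging independent generic points. This idea comes from Green's hyperplane restriction theorem~\cite{Gre89} and from Caviglia's extension of it to partially general forms~\cite{Cav21}. The extension to sums adapts an argument of Gurjar, Korwar, Saxena and Thierauf~\cite{GKST17}.

For determinants we use a wide version of the circuits with which Raz and Yehudayoff~\cite{RY08} compute a full-rank polynomial. As a tool, we show that these circuits attain a constant fraction of the rank of any linear matrix. This alone does not make any determinant non-zero. We convert it into a large non-zero \emph{principal} minor, and for rank-one determinants such a minor forces a large drop in multiplicity.

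\subsection{Related Work}

Quasi-polynomial hitting sets, with no succinctness guarantee, were given for roABPs in~\cite{AGKS15}, for their sums in~\cite{GKST17}, and for read-once determinants in~\cite{FGT16,GT20}. The generator of Shpilka and Volkovich~\cite{SV15} hits commutative roABPs~\cite{FSS14}. Hu, van Melkebeek and Morgan~\cite{HMM24} showed that with parameter $l$ it hits those roABPs of width less than $l/3+1$ that have a monomial of degree at most $l+1$. Theorem~\ref{thm:axial} applies to this generator as well.

The full-rank polynomial of \cite{RY08} hits the determinants of the full partial derivative matrices of balanced partitions. Theorem~\ref{thm:B} covers all their minors, and every other read-once arrangement of coefficients and constants. Efremenko, Garg, Oliveira and Wigderson~\cite{EGOW18} proved barriers for rank methods against tensor and Waring rank. Andrews and Forbes~\cite{AF22} and Andrews~\cite{And25} built generators that are simpler than the circuits they hit, with polynomial stretch at best. For general distinguishers, $\mathsf{VNP}$ is a succinct hitting set if the permanent is exponentially hard~\cite{KRST22}, whereas efficient distinguishers exist for easy polynomials with small integer coefficients~\cite{CKRST20}.

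\section{Preliminaries}

Logarithms are to base $2$. We write $X=(X_1,\ldots,X_N)$, and $\K$ denotes an extension field of $\F$. Scalars are extended without comment when a point has coordinates in a larger field. The symbol $\eps$ is always a fresh indeterminate.

Let $\cG$ be a polynomial map into $\F^N$. A \emph{value} of $\cG$ is its output at a seed over some extension field. A \emph{generic point} of $\cG$ is its output at a seed of fresh indeterminates. We write $\cG^{+m}$ for the sum of $m$ copies of $\cG$ on disjoint seeds. The map is \emph{conical} if its values over each field are closed under multiplication by scalars, including $0$. It is a \emph{generator} for a class if $D\circ\cG\ne0$ for all non-zero $D$ in the class. If moreover $|\F|>\deg(D\circ\cG)$, then $D$ is non-zero at some value over $\F$.

For a polynomial $P\neq0$ and a point $g$, let $\ord_gP$ be the least degree of a monomial of $P(g+X)$. The \emph{lowest form} $\ini_gP$ is the homogeneous part of $P(g+X)$ of that degree. We put $\ord_g0=\infty$. For a finite-dimensional space $V$ of polynomials, let $\ini_gV$ be the span of the lowest forms of its non-zero elements, and let $\mord_gV$ be the largest of their orders.

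A basis is \emph{adapted} to a chain of subspaces if each subspace is spanned by part of the basis. The lowest forms of a basis adapted to the filtration by order are a basis of $\ini_gV$. So $\ini_gV$ is graded, it has dimension $\dim V$, and
\begin{equation}\label{eq:graded}
\dim(\ini_gV)_{>j}=\dim\{P\in V:\ord_gP>j\}.
\end{equation}
Here a subscript on a graded space restricts the degrees. The operation $\ini_g$ preserves inclusions and increases neither total nor individual degree.

\begin{lemma}\label{lem:semi}
Let $V$ be a finite-dimensional space of polynomials.
\begin{enumerate}
\item If $z$ is a value and $y$ is a generic point of $\cG$, then $\mord_yV\le\mord_zV$.
\item For all points $g,z$ we have $\mord_{g+\eps z}V\le\mord_z(\ini_gV)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inequality $\mord_zV\le j$ says that a basis of $V$ stays independent after shifting by $z$ and truncating to degree $j$. This is the non-vanishing of a minor, which proves the first part. For the second, take a basis $P_l$ adapted to the order at $g$. The polynomials $\eps^{-\ord_gP_l}P_l(g+\eps X)$ specialize at $\eps=0$ to a basis of $\ini_gV$. A minor that is non-zero at $\eps=0$ is non-zero.
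\end{proof}

Both of our generators are analyzed through the next statement.

\begin{corollary}[Descent]\label{cor:descent}
Let $\cG$ be conical, let $0<\theta\le1$, and let $D\ne0$ have degree at most $e$, where $e\ge1$. Suppose that for every point $y$ with $\ord_yD\ge1$, over any extension field, there is a value $z$ of $\cG$ with
\[\ord_z(\ini_yD)\le(1-\theta)\ord_yD.\]
Then $D\circ\cG^{+m}\ne0$ for all $m>\theta^{-1}\ln e$.
\end{corollary}
\begin{proof}
Start at $y=0$ and repeatedly replace $y$ by $y+\eps z$, taking $z=0$ once the order is zero. By Lemma~\ref{lem:semi}, after $m$ steps we reach a value of $\cG^{+m}$ at which the order is at most $e(1-\theta)^m<1$.
\end{proof}

Leading monomials are always taken in lexicographic order.

\begin{lemma}\label{lem:product}
For $j\in[b]$ let $U_{j,0}\subseteq U_{j,1}\subseteq\cdots\subseteq U_{j,e}$ be finite-dimensional spaces of polynomials, where different $j$ use disjoint variables. Let $U=\sum_{e_1+\cdots+e_b=e}\bigotimes_jU_{j,e_j}$. Then
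\[\ini_gU=\sum_{e_1+\cdots+e_b=e}\ \bigotimes_j\ini_gU_{j,e_j}.\]
Also, the leading monomial of any non-zero element of $U$ is a product of leading monomials of elements of $U_{1,e_1},\ldots,U_{b,e_b}$, for some $e_1+\cdots+e_b=e$.
\end{lemma}
\begin{proof}
Any two chains of subspaces have a common adapted basis. For each $j$ choose a basis adapted to the given chain and to the order at $g$. Then $U$ is spanned by a set of products of basis elements. The lowest forms of these products are independent, so they span $\ini_gU$. For the second claim, use bases that are adapted to the given chains and have distinct leading monomials.
\end{proof}

\section{Succinct Hitting Sets for Read-Once Oblivious Algebraic Branching Programs}\label{sec:roabp}

An roABP of width $w$ computes an entry of a product $M_1(X_{\pi(1)})\cdots M_N(X_{\pi(N)})$ of $w\times w$ matrices, where $\pi$ is a permutation. For $I\subseteq[N]$, let $\rank_IA$ be the least $\rho$ such that $A=\sum_{i\le\rho}R_i(X_I)S_i(X_{I^c})$. This is the rank of a matrix of coefficients of $A$. If $A$ has an roABP of width $w$, then $\rank_IA\le w$ for each prefix $I$ of its order~\cite{Nis91}. We use only this property, and from now on it is what ``width at most $w$'' means. Width in a fixed order is subadditive. It does not increase when we shift or scale variables, or take the coefficient of a monomial in some of the variables.

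\begin{construction}[Succinct SV generator {\cite[Construction 5.1]{FSV18}}]\label{con:ssv}
Let $\cG^{\mathrm{SSV}}$ map $(y,z_1,\ldots,z_n)$ to the coefficient vector of $y\prod_{i=1}^n(z_ix_i+1-z_i)$.
\end{construction}

Call a map \emph{axial} if it is conical and every standard unit vector is one of its values over $\F$. Taking $z\in\{0,1\}^n$ gives the first half of the following fact, and the second is immediate.

\begin{fact}[Succinctness]\label{fact:ssv}
The map $\cG^{\mathrm{SSV}}$ is axial and has degree $n+1$. Each value of $(\cG^{\mathrm{SSV}})^{+m}$ is computed by a multilinear $\SPS$ formula of size $O(nm)$.
\end{fact}

Theorem~\ref{thm:A} is therefore a special case of the following.

\begin{theorem}\label{thm:axial}
Let $\cG$ be an axial map into $\F^N$, over any field, and let $\lambda=2^c\log(2wdN)$. For some $m=O(\lambda^{10})$, the map $\cG^{+m}$ is a generator for sums of $c$ roABPs of width $w$ and individual degree $d$, in arbitrary orders.
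\end{theorem}

Fix $\cG$, $d$ and an integer $W\ge1$ for the rest of this section. Let $r$ be the least positive integer with $2^r\ge W^2(8dr+1)$, and put
\[k=\lfloor\log W\rfloor+1,\qquad q=8kr,\qquad T=1+2\log d.\]

\subsection{Robust Polynomials and Annihilating Operators}

We group exponents by size, in a way that respects the characteristic. For an integer $a\ge1$, let $u=1$ in characteristic zero, and let $u$ be the largest power of $p$ that is at most $a$ in characteristic $p$. Let $\sigma$ be the largest power of $2$ that is at most $a/u$. We call $(u,\sigma)$ the \emph{type} of $a$ and $s=\sigma u$ its \emph{scale}. Then $s\le a<2s$. By Lucas' theorem,
\begin{equation}\label{eq:lucas}
\tbinom{a}{ju}\ne0\text{ in }\F\qquad(0\le j\le\sigma).
\end{equation}
As $a$ grows, $s$ never decreases, and the type changes only when $s$ doubles or $u$ increases. So the integers in $[d]$ have at most $T$ types.

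Fix one of these types and let $\cA=\{0,u,2u,\ldots,8\sigma u\}$. For vectors $h=(h_1,\ldots,h_\ell)$, the Hasse derivative $\partial_h^{(\alpha)}Q$ is the coefficient of $\tau^\alpha$ in $Q(X+\sum_i\tau_ih_i)$.

\begin{definition}
A polynomial $Q$ is \emph{$\ell$-robust} if, for independent generic points $h_1,\ldots,h_\ell$ of $\cG^{+8}$, the polynomials $\partial_h^{(\alpha)}Q$ with $\alpha\in\cA^\ell$ are linearly independent over the extended field.
\end{definition}

Thus $0$-robust means non-zero, and $\ell$-robust implies $(\ell-1)$-robust.

\begin{lemma}\label{lem:robust}
If the leading monomial $X^M$ of $Q$ has at least $8\ell$ exponents of type $(u,\sigma)$, then $Q$ is $\ell$-robust.
\end{lemma}
\begin{proof}
Independence is the non-vanishing of a minor, so it suffices to verify it for one tuple of values of $\cG^{+8}$. Every vector with at most eight non-zero coordinates is such a value.

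Take disjoint sets $B_1,\ldots,B_\ell$, each of eight variables whose exponents have the given type. Let $h_i$ be the indicator vector of $B_i$. Then
\[\partial_h^{(\alpha)}X^M=\sum_\beta\tbinom M\beta X^{M-\beta},\]
where $\beta$ is supported on $\bigcup_iB_i$ and has sum $\alpha_i$ on $B_i$. For $\alpha\in\cA^\ell$ this is non-zero by \eqref{eq:lucas}. Different $\alpha$ give different degrees in the groups $B_i$, so these polynomials are independent.

Choose integer weights $\omega$ for which $X^M$ is the unique lightest monomial of $Q$. The polynomial $\eps^{-\langle\omega,M\rangle}Q(\eps^{\omega_1}X_1,\ldots,\eps^{\omega_N}X_N)$ specializes at $\eps=0$ to a non-zero multiple of $X^M$. So its derivatives along $h$ are independent. Undoing the scaling gives independent derivatives of $Q$ along vectors supported on $B_1,\ldots,B_\ell$.
\end{proof}

The next lemma goes in the opposite direction. In a small space, all elements whose order is close to the degree bound satisfy one common relation among these derivatives.

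\begin{lemma}\label{lem:ann}
Let $V\subseteq\K[X]$ have dimension at most $W$ and degree at most $e$. Let $h_1,\ldots,h_r\in\K^N$ and $g=\sum_it_ih_i$, where the $t_i$ are indeterminates. There are an integer $A$ and coefficients $c_\alpha\in\K(t)$, not all zero, such that
\[\Theta=\sum_{\alpha\in\cA^r,\ |\alpha|=A}c_\alpha\partial_h^{(\alpha)}\]
annihilates every $P\in V\otimes\K(t)$ with $\ord_gP>e-s$.
\end{lemma}
\begin{proof}
Let $A$ be the most common value of $|\alpha|$ on $\cA^r$. The number of unknowns $c_\alpha$ is then at least
\begin{equation}\label{eq:unknowns}
(8\sigma+1)^r/(8\sigma r+1)>W^2(4\sigma)^r.
\end{equation}

Fix a basis $(P_l)$ of $V$. Let $v_\beta(t)$ be the vector whose $l$-th entry is the coefficient of $X^\beta$ in $P_l(g+X)$. Let $J_j$ be the $\K(t)$-span of the $v_\beta$ with $|\beta|\le j$. A polynomial $P=\sum_l\xi_lP_l$ has order greater than $e-s$ exactly when $\xi\perp J_{e-s}$.

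Write $\partial^{(\alpha)}$ for Hasse derivatives in $t$. The vector $\partial^{(\alpha)}v_\beta$ is a combination of vectors $v_{\beta'}$ with $|\beta'|=|\alpha|+|\beta|$. By the Leibniz rule, $\partial^{(\alpha)}J_j\subseteq J_{j+|\alpha|}$. The coefficient of $X^\beta$ in $(\Theta P)(g+X)$ is $\langle\xi,\sum_\alpha c_\alpha\partial^{(\alpha)}v_\beta\rangle$, and $\deg\Theta P\le e-A$. It therefore suffices to arrange that
\begin{equation}\label{eq:goal}
\sum_\alpha c_\alpha\partial^{(\alpha)}v\in J_{e-s}\qquad\text{for all }v\in J_{e-A}.
\end{equation}

Write $v_\beta=\sum_{\gamma\in\{0,\ldots,u-1\}^r}t^\gamma v_{\beta,\gamma}$, where $v_{\beta,\gamma}$ has entries in $\K[t_1^u,\ldots,t_r^u]$. For $\gamma'\in\{0,\ldots,u-1\}^r$ we have
\[\partial^{(\gamma')}v_\beta=\sum_{\gamma\ge\gamma'}\tbinom{\gamma}{\gamma'}t^{\gamma-\gamma'}v_{\beta,\gamma}.\]
This system is unitriangular, so $v_{\beta,\gamma}\in J_{|\beta|+ru}$. From the vectors $v_{\beta,\gamma}$ with $|\beta|\le e-A$, choose a basis $(w_l)$ of their span. It has at most $W$ elements, they lie in $J_{e-A+ru}$, and their span contains $J_{e-A}$. For $v=\sum_la_lw_l$ the Leibniz rule gives
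\[\sum_\alpha c_\alpha\partial^{(\alpha)}v=\sum_{l,\gamma}\partial^{(\gamma)}a_l\cdot\Big(\sum_{\alpha\ge\gamma}c_\alpha\partial^{(\alpha-\gamma)}w_l\Big).\]
The bracket is zero unless $u$ divides every entry of $\gamma$, because $w_l$ is a vector of polynomials in the $t_i^u$. It lies in $J_{e-s}$ if $|\gamma|\ge s+ru$. The remaining $\gamma$ have the form $u\gamma'$ with $|\gamma'|<\sigma+r$. Their number is
\[\binom{\sigma+2r-1}{r}=\prod_{i=1}^r\frac{\sigma-1+r+i}{i}\le\sigma^r\binom{2r}{r}\le(4\sigma)^r.\]
Requiring these brackets to vanish imposes at most $W^2(4\sigma)^r$ homogeneous linear conditions on the $c_\alpha$. By \eqref{eq:unknowns} there is a non-zero solution, and it satisfies \eqref{eq:goal}.
\end{proof}

\subsection{Spaces of Small Dimension}

Define $\Gamma V=\ini_gV$, where $g=\sum_{i\le r}t_ih_i$, the $h_i$ are independent generic points of $\cG^{+8}$, and the $t_i$ are fresh indeterminates. The point $g$ is a value of $\cG^{+8r}$. The iterate $\Gamma^j$ uses $j$ independent such points.

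\begin{lemma}\label{lem:local}
Let $V$ be a graded space of dimension at most $W$ and degree at most $e$, with $\dim V_{>e-s}<2^j$. Then $\Gamma^jV$ contains no $jr$-robust homogeneous polynomial of degree greater than $e-s$.
\end{lemma}
\begin{proof}
A non-zero polynomial has order at most its degree. So the elements of $V$ of order greater than $e-s$ at a point project injectively to $V_{>e-s}$. By \eqref{eq:graded},
\begin{equation}\label{eq:mono}
\dim(\Gamma V)_{>e-s}\le\dim V_{>e-s}.
\end{equation}

We induct on $j$, and the case $j=0$ is trivial. Suppose that $Q\in\Gamma^jV$ is a counterexample. If $\dim(\Gamma V)_{>e-s}<2^{j-1}$, then $Q$ contradicts the induction hypothesis for $\Gamma V$. So this dimension is at least $2^{j-1}$.

Take one more point $g=\sum_it_ih_i$ of the same kind, independent of the $j$ points used in $\Gamma^j$. By \eqref{eq:graded} and a renaming of indeterminates, the space $Z=\{P\in V:\ord_gP>e-s\}$ has dimension at least $2^{j-1}$. Lemma~\ref{lem:ann} gives an operator $\Theta$, homogeneous of order $A$, that annihilates $Z$. By homogeneity it also annihilates the projection of $Z$ to $V_{>e-s}$. Hence $V'=\Theta V$ is graded, has degree at most $e'=e-A$, and satisfies $\dim V'_{>e'-s}<2^{j-1}$. By \eqref{eq:mono} the same holds for $\Gamma V'$.

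The operator $\Theta$ is homogeneous and commutes with shifts. So at any point $y$, the polynomial $\Theta(\ini_yP)$ is either zero or equal to $\ini_y(\Theta P)$. The points used in $\Gamma^j$ are still generic over the field that defines $V'$. It follows that
\[\Theta Q\in\Gamma^jV'=\Gamma^{j-1}(\Gamma V').\]

Finally, $h=(h_1,\ldots,h_r)$ is generic over the field that defines $Q$. Let $h'$ consist of $(j-1)r$ further generic points. Since $Q$ is $jr$-robust, the polynomials $\partial_{h'}^{(\alpha')}\partial_h^{(\alpha)}Q$ are independent. Hence so are the polynomials
\[\partial_{h'}^{(\alpha')}\Theta Q=\sum_\alpha c_\alpha\partial_{h'}^{(\alpha')}\partial_h^{(\alpha)}Q,\qquad\alpha'\in\cA^{(j-1)r}.\]
So $\Theta Q$ is $(j-1)r$-robust and homogeneous of degree greater than $e'-s$. This contradicts the induction hypothesis for $\Gamma V'$.
\end{proof}

\subsection{Narrow Spaces}

Fix an order of the variables. Call a finite-dimensional space $V$ \emph{narrow} if for every interval $I$ there is a space $V_I\subseteq\K[X_I]$ of dimension at most $W$ with $V\subseteq V_I\otimes\K[X_{I^c}]$. The smallest such $V_I$ is spanned by the coefficients of elements of $V$ with respect to $X_{I^c}$, so it is graded when $V$ is. By Lemma~\ref{lem:product}, $\ini_g$ preserves narrowness. Put
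\[\Lambda=4qT,\qquad m_0=8rk\lceil2qT\log(2N)\rceil.\]

\begin{proposition}\label{prop:narrow}
If $V$ is narrow and has individual degree at most $\Delta\le d$, then $\mord_yV\le\Lambda\Delta$ at a generic point $y$ of $\cG^{+m_0}$.
\end{proposition}
\begin{proof}
Let $\theta=1/(2qT)$. We first show that if $V$ is also graded of degree at most $e$, then
\begin{equation}\label{eq:decay}
\deg\Gamma^kV\le(e+\Delta)/(1+\theta).
\end{equation}

Let $X^M$ be the leading monomial of a homogeneous element of $\Gamma^kV$ of degree $e'\ge1$. The exponents of some type sum to at least $e'/T$. If this type has scale $s$ and occurs $\nu$ times in $M$, then $s\le\Delta$ and $\nu s\ge e'/(2T)$. Let $b=\lfloor\nu/q\rfloor$. We claim that $e'\le e-bs$.

This is clear if $b=0$. Otherwise, partition all the variables into intervals $I_1,\ldots,I_b$, each containing at least $q$ of the $\nu$ variables. Then
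\[V\subseteq\sum_{e_1+\cdots+e_b=e}\ \bigotimes_j(V_{I_j})_{\le e_j}.\]
Apply the first part of Lemma~\ref{lem:product} $k$ times, and then the second part. We obtain $e_1+\cdots+e_b=e$ such that the part $X^{M_j}$ of $X^M$ in $I_j$ is the leading monomial of some $Q_j\in\Gamma^k((V_{I_j})_{\le e_j})$. This space is graded, so we may take $Q_j$ homogeneous. By Lemma~\ref{lem:robust}, $Q_j$ is $kr$-robust. Since $W<2^k$, Lemma~\ref{lem:local} gives $|M_j|\le e_j-s$. Summing over $j$ proves the claim.

Now $bs\ge\nu s/q-s\ge\theta e'-\Delta$, and \eqref{eq:decay} follows.

For general $V$, start from the graded space $\ini_0V$, whose degree is at most $N\Delta$. Apply \eqref{eq:decay} $j=\lceil\theta^{-1}\log(2N)\rceil$ times. The final space has degree at most
\[N\Delta(1+\theta)^{-j}+\Delta/\theta\le\Lambda\Delta,\]
and so its elements have order at most $\Lambda\Delta$ at the origin. Lemma~\ref{lem:semi}(2), applied backwards through all the steps, gives a value $z$ of $\cG^{+8rkj}$ with $\mord_zV\le\Lambda\Delta$. Lemma~\ref{lem:semi}(1) finishes the proof.
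\end{proof}

\subsection{Sums of Programs in Different Orders}

The lowest form of a sum need not be the sum of the lowest forms, so we allow limits. Call $D\in\K[X]$ a \emph{$(c,w)$-limit} if $D+\eps E=A_1+\cdots+A_c$, where $E\in\K[\eps][X]$ and each $A_i\in\K(\eps)[X]$ has width at most $w$ in some order.

\begin{lemma}\label{lem:sums}
Suppose that $(d+1)(2w)^{2^c}\le W$. If $D$ is a non-zero $(c,w)$-limit of individual degree at most $\Delta\le d$, then $\ord_yD\le c\Lambda\Delta$ at a generic point $y$ of $\cG^{+m_0}$.
\end{lemma}
\begin{proof}
We induct on $c$. For $c=0$ there is no such $D$. Order the variables as in $A_1$. For prefixes $I'\subseteq I''$ and $J=I''\setminus I'$, the coefficients of $D$ with respect to $X_{J^c}$ span a space of dimension at most $\rank_{I'}D\cdot\rank_{I''}D$. So if $D$ has width at most $w$, then $\Span(D)$ is narrow and Proposition~\ref{prop:narrow} applies.

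Otherwise, let $I$ be the shortest prefix with $\rho=\rank_ID>w$. Then $\rho\le(d+1)w$. Write $D=\sum_{i\le\rho}R_i(X_I)S_i(X_{I^c})$. The $R_i$ are combinations of coefficients of $D$ with respect to $X_{I^c}$. By the bound above and $(d+1)w^2\le W$, they span a narrow space of individual degree at most $\Delta$.

Choose $w+1$ monomials in $X_I$ whose coefficients in $D$ are linearly independent. Their coefficients in $A_1$ are dependent over $\K(\eps)$. So some combination $\phi_\eps$ of the $w+1$ coefficient maps annihilates $A_1$. Scale it so that its scalars lie in $\K[\eps]$ and are not all divisible by $\eps$. Then $D'=\phi_0(D)$ is a non-zero element of $\Span(S_i)$. Applying $\phi_\eps$ to $D+\eps E$ shows that $D'$ is a $(c-1,2w^2)$-limit. By induction, $\ord_yD'\le(c-1)\Lambda\Delta$.

Hence some $S_i(y+X)$ contains a monomial of degree at most $(c-1)\Lambda\Delta$. The coefficient of this monomial in $D(y+X)$, as a polynomial in $X_I$, is a non-trivial combination of the independent polynomials $R_i(y+X)$. By Proposition~\ref{prop:narrow} it contains a monomial of degree at most $\Lambda\Delta$.
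\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:axial}]
Take $W=(d+1)(2w)^{2^c}$. Let $D\ne0$ be a sum of $c$ roABPs, and let $y$ be a point with $\mu=\ord_yD\ge1$. The polynomial $\eps^{-\mu}D(y+\eps X)$ shows that $\bar D=\ini_yD$ is a $(c,w)$-limit. Let $\Delta\le d$ be the individual degree of $\bar D$, and let $\theta=1/(2c\Lambda)$.

If $\Delta\le\theta\mu$, then Lemma~\ref{lem:sums} gives $\ord_z\bar D\le\mu/2$ at a generic point $z$ of $\cG^{+m_0}$.

If $\Delta>\theta\mu$, take a monomial $X_a^\Delta X^\beta$ of $\bar D$ with $\beta_a=0$, and let $z$ be the $a$-th unit vector. Since $\bar D$ is homogeneous, $X^\beta$ occurs in $\bar D(z+X)$. So $\ord_z\bar D\le\mu-\Delta$.

In both cases $z$ is a value of $\cG^{+m_0}$ with $\ord_z\bar D\le(1-\theta)\mu$. By Corollary~\ref{cor:descent} we may take $m=m_0(\lfloor2c\Lambda\ln(Nd)\rfloor+1)$. The numbers $k$, $r$, $T$ and $c\ln(Nd)$ are all $O(\lambda)$. Hence $\Lambda=O(\lambda^3)$, $m_0=O(\lambda^6)$ and $m=O(\lambda^{10})$.
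\end{proof}

\section{Succinct Rank Approximation via Interval Circuits}\label{sec:rank}

In this section and the next, all fields are infinite. This loses nothing, since $D\circ\cG\neq0$ can be checked over an extension. Fix $m\ge2$. For an interval $I\subseteq[n]$ let $E_I=\bigotimes_{i\in I}\K^m$, and let $E=E_{[n]}$. When $m=2$ we identify the $i$-th factor with $\Span(1,x_i)$, so that $E$ is the space of multilinear polynomials.

\begin{construction}[Interval circuit of width $w$]\label{con:ic}
Each interval $I$ has $w$ gates $f_{I,1},\ldots,f_{I,w}\in E_I$. If $|I|=1$, their coordinates are distinct seed variables. Otherwise
\[f_{I,p}=\sum_{I=I'I''}\ \sum_{p',p''\in[w]}y_{I',I'',p,p',p''}\cdot f_{I',p'}\otimes f_{I'',p''},\]
where $I=I'I''$ ranges over the splits into a non-empty prefix and suffix, and the $y$'s are seed variables. The map $\Gic$ outputs $f_{[n],1}$.
\end{construction}

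\begin{fact}[Succinctness]\label{fact:ic}
The map $\Gic$ is conical and has degree $2n-1$. For $m=2$, each of its values is computed by a syntactically multilinear circuit of size $O(n^3w^3)$.
\end{fact}

A \emph{linear matrix} $L$ on a vector space is a linear map from that space to matrices. We view matrices as bilinear forms. A \emph{restriction of codimension $j$} restricts these forms to $P\times Q$, where the subspaces $P,Q$ have codimensions summing to $j$. It lowers ranks by at most $j$. Let $\rho(L)$ be the largest rank of a value of $L$. Let $\kappa(L)$ be the least codimension of a restriction on which $L$ is identically zero; this is the non-commutative rank. We use the same notation for spaces of matrices. It is classical~\cite{Fla62} that
\begin{equation}\label{eq:flanders}
\rho(L)\le\kappa(L)\le2\rho(L).
\end{equation}
The goal of this section is the following tool.

\begin{proposition}\label{prop:rank}
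There is $w=\mathrm{poly}(n,m)$ such that $\kappa(L)\le8\rank L(z)$ for every linear matrix $L$ on $E$, where $z$ is a generic point of $\Gic$.
\end{proposition}

\subsection{Linear Matrices on Product Tensors}

Let $L$ be a linear matrix on $A\otimes B$. Let $\pi(L)$ be the largest rank of $L(a\otimes b)$. Let $\alpha(L)$ be the least inner dimension of a factorization $L(a\otimes b)=U(a)V(b)$ with $U,V$ linear. Define $\beta(L)$ in the same way for factorizations $U(b)V(a)$. Both $\alpha$ and $\beta$ are ranks of flattenings of the tensor of $L$. So they are subadditive, do not increase under restriction, and are unchanged by field extension.

The next lemma is a bilinear form of the decomposition used in \cite{EGOW18}.

\begin{lemma}\label{lem:split}
After a restriction of codimension $2\pi(L)$ we can write $L=L^++L^-$, where $\alpha(L^+)$ and $\beta(L^-)$ are at most $\pi(L)$.
\end{lemma}
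\begin{proof}
Let $a_0\otimes b_0$ attain rank $\pi=\pi(L)$. Choose bases with $L(a_0\otimes b_0)=\left(\begin{smallmatrix}I_\pi&0\\0&0\end{smallmatrix}\right)$, and use the same block structure for all matrices. The matrix $M=L((a_0+sa)\otimes(b_0+tb))$ has rank $\pi$ over $\K(s,t)$. So $M_{22}=M_{21}M_{11}^{-1}M_{12}$ as power series. Comparing coefficients of $st$ gives
\[L_{22}(a\otimes b)=L_{21}(a\otimes b_0)L_{12}(a_0\otimes b)+L_{21}(a_0\otimes b)L_{12}(a\otimes b_0).\qedhere\]
\end{proof}

A linear matrix with small factorizations of both kinds has small rank on \emph{all} tensors. This is a rank analogue of the weak monotonicity of quantum entropy.

\begin{lemma}\label{lem:both}
$\rho(L)\le25\sqrt{\alpha(L)\beta(L)}$.
\end{lemma}
\begin{proof}
We induct on $\alpha\beta$, over all infinite fields at once. If $\alpha\beta=0$ then $L=0$. By symmetry assume $1\le\alpha\le\beta$. Put $\zeta=\sqrt{\alpha\beta}$ and $k=\lceil6\sqrt{\beta/\alpha}\rceil$. Write $L(a\otimes b)=U(a)V(b)$ with inner dimension $\alpha$. Take vectors $a_1,\ldots,a_k,b_1,\ldots,b_k$ with independent indeterminate coordinates, and let
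\[P_i=\{x:x^{\top}U(a_{i'})=0\text{ for all }i'<i\},\qquad Q_j=\{y:V(b_{j'})y=0\text{ for all }j'<j\}.\]
Let $L'$ be the restriction of $L$ to $P_k\times Q_k$. Its codimension is at most $2(k-1)\alpha\le12\zeta$. The pair $(a_i,b_j)$ is generic over the field that defines $P_i$ and $Q_j$. So $L(a_i\otimes b_j)$ is non-degenerate on some $P_{ij}\times Q_{ij}\subseteq P_i\times Q_j$ with $\dim P_{ij}=\dim Q_{ij}=\pi(L')$.

Consider the block matrix with $L(a_i\otimes b_j)$ in block row $j$ and block column $i$. Its rank is at most $\beta$. Place $P_{ij}$ in block row $j$ and $Q_{ij}$ in block column $i$. Then $P_{ij}$ is paired with $Q_{i'j'}$ by the form $L(a_{i'}\otimes b_j)$, and this pairing vanishes if $i'<i$ or $j<j'$. Ordering the pairs by $i-j$ gives a block triangular matrix with $k^2$ non-singular diagonal blocks. Hence $\pi(L')\le\beta/k^2\le\alpha/36$.

Apply Lemma~\ref{lem:split} to $L'$, at the cost of a further codimension of at most $\zeta/18$. By subadditivity, $\beta(L^+)$ and $\alpha(L^-)$ are at most $\beta+\pi(L')\le2\beta$. So $\alpha(L^\pm)\beta(L^\pm)\le\zeta^2/18$. By induction,
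\[\rho(L)\le12\zeta+\zeta/18+50\zeta/\sqrt{18}\le25\zeta.\qedhere\]
\end{proof}

Fix an integer $b\ge1$ and let $\widehat E_I=(\K^2)^{\otimes2b}\otimes E_I$. We call the $2b$ new factors \emph{auxiliary}. A \emph{cut} of $\widehat E_I$ puts $b$ auxiliary factors and a non-empty prefix of $I$ on the left. It puts the other $b$ auxiliary factors and the remaining suffix, also non-empty, on the right. A \emph{product} is a tensor $g\otimes h$ with respect to some cut.

\begin{lemma}\label{lem:cycle}
Let $|I|\ge2$ and $C=220(b+n)m^2$. If a linear matrix $L$ on $\widehat E_I$ has rank at most $r$ on all products, then $\kappa(L)\le Cr$.
\end{lemma}
\begin{proof}
Let $I=[i,j]$. For $0\le t\le b$, let $B_t$ be the set of auxiliary factors numbered $t+1,\ldots,t+b$. Consider the following sets of factors, named $S_0,\ldots,S_\ell$:
\[B_b\cup\{i\},\ \ldots,\ B_0\cup\{i\},\ B_0\cup[i,i+1],\ \ldots,\ B_0\cup[i,j-1],\ B_0\cup[i+1,j].\]
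When $|I|=2$, the last set directly follows $B_0\cup\{i\}$. We have $\ell\le b+n$, and consecutive sets differ in at most two factors. Each $S_t$ with $t<\ell$ is the left side of a cut, and $S_\ell$ is the complement of $S_0$.

Write $\alpha_S$ for the quantity $\alpha$ when $A$ is the tensor product of the factors in $S$. The corresponding $\beta$ is $\alpha_{S^c}$. Moving one factor across a flattening changes its rank by a factor of at most $m$.

By Lemma~\ref{lem:split}, after a restriction of codimension at most $2\ell r$ we have $L=L_t^++L_t^-$ for all $t<\ell$, where $\alpha_{S_t}(L_t^+)\le r$ and $\alpha_{S_t^c}(L_t^-)\le r$. The same holds for $t=\ell$ with $L_\ell^\pm=L_0^\mp$. The difference
\[L_t^+-L_{t+1}^+=L_{t+1}^--L_t^-\]
has both $\alpha_{S_t}$ and $\alpha_{S_t^c}$ at most $2m^2r$. By Lemma~\ref{lem:both} its ranks are at most $50m^2r$. Summing over $t$ gives $\rho(L_0^+-L_0^-)\le50\ell m^2r$.

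By \eqref{eq:flanders}, a further restriction of codimension at most $100\ell m^2r$ makes $L_0^+=L_0^-$. Then $L=2L_0^+=2L_0^-$ has ranks at most $25r$, again by Lemma~\ref{lem:both}. So the original matrix has $\rho(L)\le110\ell m^2r$, and \eqref{eq:flanders} finishes the proof.
\end{proof}

\subsection{Amplification}

We will apply Lemma~\ref{lem:cycle} once for each interval, so we cannot afford to lose a factor of $C$. The next lemma makes the loss small and additive. It is in the spirit of methods that boost crude approximations of maximum matching, such as~\cite{ALT21}.

\begin{lemma}\label{lem:amp}
Let $\cX$ be a subset of a space $Y$ such that $\kappa(L')\le C\max_{x\in\cX}\rank L'(x)$ for all linear matrices $L'$ on $Y$. Let $L$ be an $R\times R$ linear matrix on $Y$, let $\cE$ be a space of $R\times R$ matrices, and let $0<\delta<1$. There is a set $\cX'\subseteq\cX$ of at most $12C\lceil6/\delta\rceil^3/\delta$ elements with
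\[\kappa(\cE+\Span L(\cX'))\ge\kappa(\cE+L(Y))-\delta R.\]
\end{lemma}
\begin{proof}
Put $\ell=\lceil6/\delta\rceil$ and $\eta=\ell^{-2}$. We build $\cX'$ greedily and write $\cE'=\cE+\Span L(\cX')$. A \emph{zero pair} is a pair of subspaces $(P,Q)$ such that $\cE'$ vanishes on $P\times Q$. For $0\le k\le\ell+1$ let
\[v_k(P,Q)=(1-k\eta)\dim P+(1+k\eta)\dim Q.\]
Let $(P_k,Q_k)$ be a zero pair that maximizes $v_k$, and let $F_k\in[0,2R]$ be the maximum. We claim that for $k\in[\ell]$ and every zero pair $(P,Q)$,
\begin{equation}\label{eq:stable}
F_k-v_k(P,Q)\ge\eta\cdot\max\Big\{\dim\frac{Q_{k-1}}{Q\cap Q_{k-1}},\ \dim\frac{P_{k+1}}{P\cap P_{k+1}}\Big\}.
\end{equation}
Indeed, $(P\cap P_{k-1},Q+Q_{k-1})$ and $(P+P_{k-1},Q\cap Q_{k-1})$ are zero pairs. Their $v_k$-values sum to $v_k(P,Q)+v_k(P_{k-1},Q_{k-1})$. Therefore
\[F_k-v_k(P,Q)\ge v_k(P_{k-1},Q_{k-1})-v_k(P+P_{k-1},Q\cap Q_{k-1}).\]
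The right side is non-negative with $v_{k-1}$ in place of $v_k$, and $v_k-v_{k-1}=\eta(\dim Q-\dim P)$. This gives the first bound in \eqref{eq:stable}. The second is symmetric, using $(P_{k+1},Q_{k+1})$. Taking $(P,Q)=(P_k,Q_k)$ shows that $Q_{k-1}\subseteq Q_k$ and $P_{k+1}\subseteq P_k$. So $(P_{k+1},Q_{k-1})$ is a zero pair.

Suppose that for some $k\in[\ell]$ and $x\in\cX$, the form $L(x)$ has rank greater than $\delta R/(3C)$ on $P_{k+1}\times Q_{k-1}$. Then add $x$ to $\cX'$ and recompute the pairs. For any zero pair that survives, the two dimensions in \eqref{eq:stable} sum to at least this rank. So $F_k$ drops by at least $\eta\delta R/(6C)$, and no $F_{k'}$ increases. The process stops within $12C\ell^3/\delta$ steps.

When it stops, the restriction of $L$ to $P_{k+1}\times Q_{k-1}$ has $\kappa\le\delta R/3$ for each $k\in[\ell]$. By telescoping, some $k\in[\ell]$ satisfies
\[\dim P_{k+1}+\dim Q_{k-1}\ge\dim P_k+\dim Q_k-2R/\ell.\]
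Also $\dim P_k+\dim Q_k\ge F_0-2R/\ell$, because $|v_k-v_0|\le R/\ell$. Since $F_0=2R-\kappa(\cE')$, we conclude that
\[\kappa(\cE+L(Y))\le\kappa(\cE')+4R/\ell+\delta R/3\le\kappa(\cE')+\delta R.\qedhere\]
\end{proof}

\subsection{Assembling the Circuit}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Let $R=\rho(L)$. By \eqref{eq:flanders}, it suffices to find one value of $\Gic$ at which $L$ has rank at least $R/4$. Passing to a submatrix, we may assume that $L$ is $R\times R$ and $\kappa(L)=R$.

Put $\delta=1/(2n(n+1))$. Let $H$ be the bound in Lemma~\ref{lem:amp}, with $C$ as in Lemma~\ref{lem:cycle}. Since $H=(b+n)\cdot\mathrm{poly}(n,m)$, we can choose $b$ with $nH(H+1)\le2^b\le\mathrm{poly}(n,m)$. Let $w=4^bH$. Put $E'_I=(\K^2)^{\otimes b}\otimes E_I$. Then $\widehat E_I$ is a direct sum of $2^b$ copies of $E'_I$. Each cut identifies $\widehat E_I$ with $E'_{I'}\otimes E'_{I''}$ for a split $I=I'I''$.

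We maintain a collection of items of two kinds, each contributing a subspace of $E$.
\begin{itemize}
\item A \emph{request} for $I$ is a linear map $E'_I\to E$. It contributes its image.
\item An \emph{answer} for $I$ is a vector $v\in\widehat E_I$. It contributes the span of $\Phi_I(v)$, for a map $\Phi_I$ defined below.
\end{itemize}
The \emph{potential} is $\kappa$ of $L$ on the sum of all contributions. Initially there is one request, for $[n]$, namely the projection of $E'_{[n]}$ onto its first copy of $E$. So the potential is $R$. We use two operations. In each, Lemma~\ref{lem:amp} is applied to $L\circ\Phi_I$, with $\cE$ the image under $L$ of the sum of the other contributions.

\medskip\noindent\emph{Opening $I$.} Let $\phi_1,\phi_2,\ldots$ be the requests for $I$; we check below that there are at most $2^b$. Remove them and define $\Phi_I(v_1,\ldots,v_{2^b})=\sum_i\phi_i(v_i)$. The image of $\Phi_I$ is their total contribution.

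If $|I|=1$, insert a basis of $\widehat E_I$ as answers. Otherwise, Lemmas~\ref{lem:cycle} and~\ref{lem:amp} give at most $H$ products whose images can replace the image of $\Phi_I$ at a loss of at most $\delta R$. For each such product $g\otimes h$, insert the \emph{suffix request} $h'\mapsto\Phi_I(g\otimes h')$ for the suffix of its cut. This request contributes a space containing $\Phi_I(g\otimes h)$.

\medskip\noindent\emph{Closing $I$.} Remove the answers for $I$. Apply Lemma~\ref{lem:amp} with $\cX=Y$ equal to their span, which is allowed by \eqref{eq:flanders}. It selects at most $H$ linear combinations $v=(v_1,\ldots,v_{2^b})$ of the answers, at a loss of at most $\delta R$. Each $v$ is a tuple of $4^b$ elements of $E_I$. Declare these at most $w$ elements to be the gates of $I$.

If $I=[n]$, stop. Otherwise, for each selected $v$ and each request $\phi_i$ that was used in $\Phi_I$, insert an item as follows.
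\begin{itemize}
\item If $\phi_i$ is a suffix request $h'\mapsto\Phi_J(g\otimes h')$, insert the \emph{prefix request} $g'\mapsto\Phi_J(g'\otimes v_i)$ for $J\setminus I$.
\item If $\phi_i$ is a prefix request $g'\mapsto\Phi_J(g'\otimes u)$, insert the answer $v_i\otimes u$ for $J$.
\end{itemize}
The cut of $\widehat E_J$ is kept unchanged. In both cases the new contribution contains $\phi_i(v_i)$. So the new items together contribute all the vectors $\Phi_I(v)$.

\medskip\noindent\emph{The schedule.} In rounds $t=n,n-1,\ldots,1$, first open $[1,t],[2,t],\ldots,[t,t]$, and then close $[t,t],[t,t+1],\ldots,[t,n]$.

Suffix requests for $[i,t]$ come from opening $[i',t]$ with $i'<i$, earlier in round $t$. There are at most $nH$ of them. Prefix requests for $[i,t]$ come from closing some $[t+1,j]$ in round $t+1$, and they have $J=[i,j]$. There are at most $nH^2$ of them. So all requests for an interval arrive before it is opened, and there are at most $2^b$. For $j>t$, answers for $[t,j]$ come from closing $[t,j']$ with $j'<j$, so they arrive before $[t,j]$ is closed.

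In an answer $v_i\otimes u$ for $J$, the entries of $v_i$ are gates of a prefix of $J$, and the entries of $u$ are gates of the complementary suffix. Hence the gates of $J$ are linear combinations of products of such gates, as Construction~\ref{con:ic} requires.

There are $n(n+1)$ operations, so the total loss is at most $R/2$. The last operation closes $[n]$. It leaves only the vectors $\Phi_{[n]}(v)$, which are gates of $[n]$. So $\kappa\ge R/2$ on their span. By \eqref{eq:flanders}, $L$ has rank at least $R/4$ at some linear combination of them, and this combination is a value of $\Gic$.
\end{proof}

\section{Succinct Hitting Sets for Read-Once Determinants}\label{sec:det}

We now pass from approximate rank to exact non-vanishing. Write $M[S]$ for the principal submatrix of $M$ on the index set $S$. The \emph{digraph} of $M$ has an arc $(i,j)$ whenever $M_{ij}\ne0$, with loops allowed.

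\begin{fact}\label{fact:acyclic}
If all non-empty principal minors of a matrix over a domain vanish, then its digraph is acyclic.
\end{fact}
\begin{proof}
A shortest cycle has no chord. So the principal minor on its vertices is, up to sign, the product of its entries.
\end{proof}

\subsection{Large Principal Minors}

\begin{lemma}\label{lem:minor}
Let $z$ be a point over an extension of $\K$ such that $\kappa(L')\le8\rank L'(z)$ for all linear matrices $L'$ over $\K$. Let $L$ be a $k\times k$ linear matrix over $\K$ that takes the identity matrix as a value. Then $L(z)$ has a non-zero principal minor of size at least $k/(1+8\lceil\log k\rceil)$.
\end{lemma}
\begin{proof}
Let $S$ be a largest set, possibly empty, with $\det L(z)[S]\ne0$. All non-empty principal minors of the Schur complement of $L(z)[S]$ vanish. By Fact~\ref{fact:acyclic}, after reordering the indices we have $L(z)=U+Z$, where $U$ is strictly upper triangular and $\rank Z=|S|$.

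For subspaces $P,Q\subseteq\K^k$, let $\nu(P,Q)$ count the indices that are both the first non-zero position of a vector of $P$ and the last non-zero position of a vector of $Q$. A space of dimension $a$ has exactly $a$ first positions and $a$ last positions. So a restriction of codimension $j$ lowers $\nu$ by at most $j$.

Write $\K^{[i,j]}$ for the vectors supported on $[i,j]$. We claim that if $P\subseteq\K^{[i,k]}$, $Q\subseteq\K^{[1,j]}$ and $1\le j-i+1\le2^h$, then
\[\nu(P,Q)\le(1+8h)\,\sigma,\qquad\text{where }\sigma=\rank Z|_{P\times Q}.\]
The case $P=Q=\K^k$ gives the lemma.

If $i=j$, then $\nu\le1$ and $U$ vanishes on $P\times Q$. If $\nu=1$, then the identity form is non-zero on $P\times Q$. So $L$ is non-zero there, and by hypothesis so is $L(z)=Z$.

If $i<j$, split $[i,j]$ into intervals $[i,l]$ and $[l+1,j]$ of length at most $2^{h-1}$. Let $P_2=P\cap\K^{[l+1,k]}$ and $Q_1=Q\cap\K^{[1,l]}$. On $P_2\times Q_1$ we have $L(z)=Z$, which has rank at most $\sigma$. By hypothesis, $L$ vanishes on some $P'\times Q'\subseteq P_2\times Q_1$ that is defined over $\K$ and has codimension at most $8\sigma$. Then $Z$ vanishes on $P'\times Q'$ too, and therefore
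\[\rank Z|_{P\times Q'}+\rank Z|_{P'\times Q}\le\sigma.\]
By induction on $h$,
\[\nu(P,Q)=\nu(P,Q_1)+\nu(P_2,Q)\le\nu(P,Q')+\nu(P',Q)+8\sigma\le(1+8(h-1))\sigma+8\sigma.\qedhere\]
\end{proof}

\subsection{Lowest Forms of Rank-One Determinants}

The lowest form of a determinant can be a long matrix product rather than the determinant of a linear matrix. We show that a linear matrix still accounts for half of its degree. The potentials in the proof play the role of Frank's weight splitting~\cite{Fra81}.

\begin{lemma}\label{lem:linear}
Let $D=\det(A_0+\sum_{a=1}^MX_au_av_a^{\top})\ne0$ and $\mu=\ord_0D\ge1$. There is a $k\times k$ linear matrix $L(X)$, with $\mu/2\le k\le\mu$, that takes the identity as a value and has the following property. For every point $z$ over any extension field and every set $S$,
\[\det L(z)[S]\ne0\quad\Longrightarrow\quad\ord_z(\ini_0D)\le\mu-|S|.\]
\end{lemma}
\begin{proof}
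Let $U,V$ have columns $u_a,v_a$. Choose $\xi\in\K^M$ such that $A=A_0+U\diag(\xi)V^{\top}$ is invertible. Then
\[D=\det A\cdot\det\big(I+V^{\top}A^{-1}U\diag(X-\xi)\big).\]
Column $a$ of the last matrix has the form $c_a+X_ac'_a$ for constant vectors $c_a,c'_a$. In particular $D$ is multilinear.

Let $X^B=\prod_{a\in B}X_a$ be a monomial of $D$ with $|B|=\mu$. Its coefficient is non-zero, so the vectors $c'_a$ ($a\in B$) and $c_a$ ($a\notin B$) form a basis. By row operations we may assume that they are the corresponding unit vectors. The block indexed by $B^c$ then has constant term $I$. Taking its Schur complement gives
\[D=\upsilon\cdot\det(\diag(X_B)+P),\]
where $\upsilon$ is a unit of $\K[[X_{B^c}]]$ and $P$ is a $B\times B$ matrix over this ring. As a polynomial in $X_B$, the coefficient of $X^{B\setminus S}$ in $D$ is $\upsilon\det P[S]$. Hence
\begin{equation}\label{eq:minors}
\ord_0\det P[S]\ge|S|\qquad(S\subseteq B).
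\end{equation}

Give each arc $(a,a')$ of the digraph of $P$ the length $\ord_0P_{aa'}$. Suppose that every cycle has mean length at least $\theta$. Then shortest paths give a real potential $p$ on $B$ with
\[\ord_0P_{aa'}\ge\theta+p(a)-p(a'),\]
and $p$ can be taken integral if $\theta$ is an integer. Let $\bar P_{aa'}$ be the homogeneous part of $P_{aa'}$ of degree $\theta+p(a)-p(a')$, or zero if this is not a non-negative integer. Potentials cancel along permutations, so $\det\bar P[S]$ is the part of $\det P[S]$ of degree $\theta|S|$.

Suppose that the least mean length of a cycle is some $\theta<1$. By \eqref{eq:minors}, all non-empty principal minors of $\bar P$ vanish. But a cycle of mean $\theta$ has equality on every arc, so it survives in $\bar P$. This contradicts Fact~\ref{fact:acyclic}. We may therefore take $\theta=1$ and $p$ integral, and then
\[\ini_0D=\upsilon(0)\det(\diag(X_B)+\bar P).\]

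Let $B'\subseteq B$ be a set of at least $\mu/2$ indices on which $p$ has constant parity. For $a,a'\in B'$, the entry $\bar P_{aa'}$ is zero if $p(a)<p(a')$, and it is a linear form if $p(a)=p(a')$. So $\bar P[B']$ is block triangular with linear diagonal blocks. Let $P'$ be its block diagonal part, and put
\[L(X)=\diag(X_{B'})+P'(X_{B^c}).\]
At the indicator vector of $B'$ this is the identity. For $S\subseteq B'$, the coefficient of the monomial $X^{B\setminus S}$ in $(\ini_0D)(z+X)$ is $\upsilon(0)\det L(z)[S]$. This proves the implication.
\end{proof}

\begin{theorem}\label{thm:det}
Let $N=m^n$, and let $\Gic$ have the width given by Proposition~\ref{prop:rank}. For some $j=O(\log^2N)$, the map $(\Gic)^{+j}$ is a generator for all rank-one determinants on $E$, over every field.
\end{theorem}
\begin{proof}
Take coordinates in a basis of rank-one matrices. This writes the given non-zero determinant as $D\circ\ell$, where $\ell:E\to\F^M$ is linear and surjective and $D=\det(A_0+\sum_{a\le M}X_au_av_a^{\top})$. Put $\cG=\ell\circ\Gic$. By surjectivity, $\kappa(L'\circ\ell)=\kappa(L')$ for every linear matrix $L'$. So by Proposition~\ref{prop:rank}, over every field $\K$ a generic point $z$ of $\cG$ satisfies the hypothesis of Lemma~\ref{lem:minor}.

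Let $y$ be any point with $\mu=\ord_yD\ge1$. Then $\mu\le M\le N$, and $D(y+X)$ has the same form as $D$. Lemmas~\ref{lem:linear} and~\ref{lem:minor} give
\[\ord_z(\ini_yD)\le\Big(1-\frac1{2+16\lceil\log N\rceil}\Big)\mu.\]
The theorem follows from Corollary~\ref{cor:descent}.
\end{proof}

Theorem~\ref{thm:B} is the case $m=2$, by Fact~\ref{fact:ic} and the bound $\deg D\le N$.

\subsection{Formulas Do Not Suffice}

Given a partition of the variables of a multilinear polynomial into two sets, its \emph{partial derivative matrix} lists the coefficients, with rows indexed by the monomials in one set and columns by the monomials in the other. Raz~\cite{Raz06} proved the following over every field. If a multilinear polynomial in $2k$ variables has a non-singular matrix for every balanced partition, then its multilinear formulas have size $k^{\Omega(\log k)}$.

\begin{proposition}\label{prop:formulas}
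There is a constant $\gamma>0$ such that, for all large $n$, some non-zero read-once determinant vanishes on all $n$-variate multilinear formulas of size at most $n^{\gamma\log n}$.
\end{proposition}
\begin{proof}
Let $k=\lfloor n/4\rfloor$. Write $f=\sum_Sx^Sf_S$, where $x^S$ ranges over the monomials in the first $n-2k$ variables and $f_S$ depends on the last $2k$. Assign a distinct set $S(\pi)$ to each balanced partition $\pi$ of the last $2k$ variables. Let $M_\pi$ denote the partial derivative matrix, and put
\[D(f)=\prod_\pi\det M_\pi(f_{S(\pi)}).\]
This is a non-zero block diagonal read-once determinant.

Suppose that $D(f)\ne0$, and view $f$ over the field of rational functions in the first $n-2k$ variables. The coefficient of $(x^{S(\pi)})^{2^k}$ in $\det M_\pi(f)$ is $\det M_\pi(f_{S(\pi)})\ne0$. So every $M_\pi(f)$ is non-singular, and Raz's theorem applies.
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

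Our results carry over to the other spaces considered in \cite{FSV18}. These consist of the $n$-variate polynomials of individual degree at most $e$, of total degree at most $e$, or homogeneous of degree $e$. In Theorem~\ref{thm:axial}, take $\cG$ to be a generic product of $n$ univariates, of $e$ affine forms, or of $e$ linear forms, respectively. Each of these maps is axial. For Theorem~\ref{thm:det}, each space is the image of a tensor product under multiplication of the factors. A non-zero rank-one determinant pulls back to a non-zero rank-one determinant, and an interval circuit maps to a circuit of size $\mathrm{poly}(n,e)$.

We have not proved the full barrier asked for in \cite{FSV18,GKSS17}, in which the distinguisher is an arbitrary circuit of size $\mathrm{poly}(N)$. Nor do we prove the conjecture of \cite{FSV18} for every model. In particular, we do not treat bounded-depth multilinear formulas.

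A natural next step is to allow each variable to appear in a bounded number of entries of the determinant. Proposition~\ref{prop:rank} and Lemma~\ref{lem:minor} make no read-once assumption, so only an analogue of Lemma~\ref{lem:linear} is missing. We have also made no attempt to optimize exponents. It would be interesting to know whether top fan-in $O(\log(wdN))$ suffices in Theorem~\ref{thm:A} when $c=1$.

\end{document}
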